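\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\lcg}{lcg}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Diff}{Diff}
\newcommand{\DB}{\underline{\Omega}^0}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\bR}{\mathbf R}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\numberwithin{equation}{section}

\title[Log centers of quasi-log canonical pairs]{The optimal bound for the Du Bois property\\ of log centers of quasi-log canonical pairs}
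\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fujino and Liu proved that every quasi-log canonical pair, and hence every union of its strata, is Du Bois. We prove that a closed subset $V$ of a quasi-log canonical pair is Du Bois as soon as each irreducible component $V_i$ has minimal log discrepancy less than $\lcg(\dim V_i+1)$, where $\lcg(n)$ is the log canonical gap in dimension $n$. Strata have minimal log discrepancy zero. The bound is optimal and does not depend on the ambient dimension. The result is new even for log canonical pairs, where it improves a theorem of Koll\'ar and Kov\'acs and answers a question of theirs. We deduce it from a vanishing theorem for the low cohomology sheaves of the Du Bois complex, whose first case extends Koll\'ar's $\frac16$-theorem on seminormality.
\end{abstract}

\maketitle

\section{Introduction}

We work with separated schemes of finite type over $\CC$. Varieties are irreducible and reduced, closed subsets carry the reduced structure, and points need not be closed.

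\subsection*{Known results}
Koll\'ar and Kov\'acs \cite{KK10} proved that log canonical (lc) pairs and unions of their lc centers are Du Bois. Fujino and H.~Liu \cite[Theorem 1.1]{FL} proved that every quasi-log canonical (qlc) pair is Du Bois. By adjunction, so is every union of qlc strata. J.~Liu and Xie \cite{LX} proved a parallel result for generalized lc pairs.

For subvarieties that are only close to being lc centers, the relevant constant is the \emph{log canonical gap} $\lcg(n)$. It is the largest $\epsilon$ with the following property: if $(Y,cD)$ is a $\QQ$-factorial lc pair of dimension $n$, where $D$ is an effective $\ZZ$-divisor and $c>1-\epsilon$, then $(Y,D)$ is lc. It is positive by \cite{HMX}, and taking products with $\mathbb A^1$ shows that it is non-increasing in $n$. One has
\[
\lcg(1)=\tfrac12,\qquad \lcg(2)=\tfrac16,\qquad \lcg(3)=\tfrac1{42},\qquad \lcg(4)\le\tfrac1{1806},
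\]
and $\lcg(n)$ tends to $0$ at least doubly exponentially; see \cite[Definition 3]{KK25}.

Let $V$ be a closed subset of an lc pair $(X,\Delta)$, with irreducible components $V_i$. The best previous results known to us are the following.
\begin{itemize}
\item Koll\'ar \cite[Theorem 2]{Kol14}: if $\mld(V_i,X,\Delta)<\frac16$ for all $i$, then $V$ is seminormal.
\item Koll\'ar--Kov\'acs \cite[Theorems 1 and 12]{KK25}: if $\mld(V_i,X,\Delta)<\lcg(\dim X)$ for all $i$, then $V$ is Du Bois. For a crepant log structure $(Y,\Delta)\to X$ the same holds with the bound $\lcg(\dim Y)$.
\end{itemize}
Koll\'ar and Kov\'acs asked \cite[Question 17]{KK25} whether the bound for $V_i$ can be relaxed to $\lcg(\dim Z_i)$, where $Z_i$ is the minimal lc center containing $V_i$ (allowing $Z_i=X$).

We show that only the dimension of $V_i$ itself matters, and we prove this for all qlc pairs.

\subsection*{Minimal log discrepancies on a qlc pair}
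A \emph{valuation over} a variety $Y$ will mean either the trivial valuation of $\CC(Y)$, or $r\cdot\ord_G$ with $r\in\QQ_{>0}$ and $G$ a prime divisor over $Y$. Its center $c_Y(v)$ is an irreducible closed subset, equal to $Y$ for the trivial valuation. Log discrepancies are extended to such valuations by homogeneity, with value $0$ on the trivial one.

Recall the definition of a qlc pair $[X,\omega]$ \cite[Definition 2.1]{FL}. We are given a smooth scheme $M$ and an $\RR$-divisor $\Theta$ on $M$ with simple normal crossing (snc) support and coefficients $\le1$. We are also given a reduced divisor $Z\le\Theta^{=1}$ and a proper morphism $f\colon Z\to X$. With $\Delta_Z=(\Theta-Z)|_Z$, it is required that
\[
K_Z+\Delta_Z\sim_\RR f^*\omega\qquad\text{and}\qquad
\cO_X\xrightarrow{\ \sim\ }f_*\cO_Z(\lceil-\Delta_Z^{<1}\rceil),
\]
where $\omega$ is an $\RR$-Cartier divisor or $\RR$-line bundle on $X$. (We have discarded any components of $\Theta$ of coefficient $>1$; they are disjoint from $Z$.) The \emph{qlc strata} are the images under $f$ of the lc centers of $(M,\Theta)$ contained in $Z$. Every irreducible component of $X$ is a qlc stratum.

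A \emph{place} is a prime divisor $E$ over $M$ that has log discrepancy $0$ for $(M,\Theta)$ and whose center lies in $Z$. We write $W_E$ for its image in $X$. The sets $W_E$ are exactly the qlc strata. Realize $E$ on a log resolution $M'\to M$, let $K_{M'}+\Theta'$ be the pullback of $K_M+\Theta$, and put $\Theta_E=(\Theta'-E)|_E$. The sub-lc pair $(E,\Theta_E)$ is well defined up to crepant birational equivalence. We write $A_E(v)\ge0$ for the log discrepancy of a valuation $v$ over $E$ with respect to this pair.

\begin{defn}\label{def:mld}
A \emph{test pair} $(E,v)$ consists of a place $E$ and a valuation $v$ over $E$ that takes integer values on $\CC(W_E)^*\subset\CC(E)^*$. Its \emph{center} is the image of $c_E(v)$ in $X$. For an irreducible closed subset $V\subset X$ put
\[
\mld(V)=\inf\{A_E(v) : (E,v)\text{ is a test pair with center }V\}.
\]
\end{defn}

This is modeled on the description of the discriminant in \cite[Definition 1.3]{FH}. A qlc stratum has $\mld=0$, as the trivial valuation shows.

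The definition also covers the setting of \cite{KK25}. Let $(Y,\Delta)\to X$ be a \emph{crepant log structure}, that is, a projective surjective morphism with connected fibers from an lc pair to a normal variety such that $K_Y+\Delta\sim_{\RR,X}0$. The identity of an lc pair is an example. Take a log resolution $(Y',\Delta')$ with the crepant boundary, and put $M=Y'\times\mathbb A^1$, $Z=Y'\times\{0\}$ and $\Theta=Z+\Delta'\times\mathbb A^1$. This makes $X$ a qlc pair, and $(Z,\ord_G)$ is a test pair for every prime divisor $G$ over $Y$. Hence
\begin{equation}\label{eq:compare}
\mld(V)\le\mld(V,Y,\Delta),
\end{equation}
where the right side is the infimum of the log discrepancies of the divisors over $Y$ with image $V$.

\subsection*{New results}

\begin{main}\label{thmA}
Let $[X,\omega]$ be a qlc pair and $V\subset X$ a closed subset. Assume that every irreducible component $V_i$ of $V$ satisfies
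\[
\mld(V_i)<\lcg(\dim V_i+1).
\]
Then $V$ has Du Bois singularities.
\end{main}

The case $V=X$ is the theorem of Fujino and Liu. Theorem~\ref{thmA} follows from the next statement, in which no dimension appears. We write $\DB_V$ and $\DB_{X,V}$ for the zeroth graded pieces of the Du Bois complexes of $V$ and of the pair $(X,V)$.

\begin{main}\label{thmB}
Let $[X,\omega]$ be a qlc pair, $k\ge1$ an integer, and $V\subset X$ a closed subset all of whose irreducible components have $\mld<\lcg(k+1)$. Then:
\begin{enumerate}
\item $\cH^j(\DB_{X,V})=0$ for $1\le j\le k$;
\item $V$ is seminormal and $\cH^j(\DB_V)=0$ for $0<j<k$;
\item $V$ is Du Bois at every point $x$ with $\dim\cO_{V,x}\le k$;
\item if $V$ is proper, then $H^j(V^{\rm an},\CC)\to H^j(V,\cO_V)$ is surjective for $j\le k$.
\end{enumerate}
\end{main}

For lc pairs, the case $k=1$ gives Koll\'ar's theorem and the case $k=\dim X-1$ gives that of Koll\'ar and Kov\'acs.

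\begin{maincor}\label{corC}
Let $(Y,\Delta)\to X$ be a crepant log structure and $V\subset X$ a closed subset with components $V_i$. If $\mld(V_i,Y,\Delta)<\lcg(\dim V_i+1)$ for all $i$, then $V$ is Du Bois. In particular, \cite[Question 17]{KK25} has a positive answer.
\end{maincor}

For example, a surface with minimal log discrepancy $<\frac1{42}$ in an lc pair of any dimension is Du Bois.

\begin{maincor}\label{corD}
Let $V$ be a closed subset of pure dimension $d$ and codimension $c\ge1$ in a smooth variety. If $\lct(\cI_V)>c-\lcg(d+1)$, then $V$ is Du Bois.
\end{maincor}

\subsection*{The bounds are optimal}
Let $d\ge1$ and $\epsilon>\lcg(d+1)$. By \cite[Remark 3.3]{KK25} there is an lc pair $(Y,cD)$ of dimension $d+1$, with $c>1-\epsilon$, such that the reduced divisor $D$ is not Du Bois. So the constant cannot be increased in Theorem~\ref{thmA} for any dimension $d\ge1$, nor in Theorem~\ref{thmB} for any $k$. The basic examples, from \cite{Kol14}, are
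\[
\bigl(\mathbb A^2,\tfrac56(x^2+y^3=0)\bigr)\qquad\text{and}\qquad\bigl(\mathbb A^3,\tfrac{41}{42}(x^2+y^3+z^7=0)\bigr).
\]
To get examples in every larger ambient dimension, take $D\times\{0\}$ in the product of $(Y,cD)$ with $(\mathbb A^m,(x_1\cdots x_m=0))$.

\subsection*{Method}
Following \cite{Kol14,KK25}, we pass to a klt model $Y$ on which the preimage of $V$ and of the non-klt locus is an anti-nef divisor $D$. In \cite{KK25} the hypothesis makes $(Y,D)$ lc. Our hypothesis only makes it lc in codimension $k+1$. However, $\cO_Y(-D)$ is Cohen--Macaulay, and this forces the failure of the Du Bois property into high cohomological degrees. Unlike a bound on codimension, a lower bound on degrees survives push-forward. On $V$, the high degrees vanish for dimension reasons.

We apply this argument to the normalization of each qlc stratum, using the canonical bundle formula of Fujino and Hashizume. To do so we must show that small log discrepancies pass from a stratum to the smaller strata. This is Proposition~\ref{prop:descent}, a qlc counterpart of the intersection and adjunction properties of log centers in \cite{Kol14} and \cite[Chapter 7]{Kol13}.

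\section{The Du Bois complex in low degrees}

Let $X$ be a reduced scheme and $\Sigma\subset X$ a closed subset. The complex $\DB_{X,\Sigma}$ has coherent cohomology in degrees $\ge0$, and there is a functorial map $\cI_\Sigma\to\DB_{X,\Sigma}$. Let $\cC(X,\Sigma)$ be its cone. We write $\cC\in D^{>k}$ if $\cH^j(\cC)=0$ for all $j\le k$. For a point $x$, we write $H^i_x$ for the local cohomology of the stalk at $x$ with respect to the maximal ideal. We use the following facts; a general reference is \cite[Chapter 6]{Kol13}.

\begin{itemize}
\item[(D1)] For closed subsets $\Sigma\subset\Sigma'\subset X$ there is a distinguished triangle
\[
\DB_{X,\Sigma'}\to\DB_{X,\Sigma}\to\DB_{\Sigma',\Sigma}\xrightarrow{+1},
\]
and $\DB_{X,\emptyset}=\DB_X$.
\item[(D2)] If $\pi\colon X'\to X$ is proper and an isomorphism over $X\setminus\Sigma$, then $\DB_{X,\Sigma}\simeq\bR\pi_*\DB_{X',\pi^{-1}\Sigma}$ \cite{DB}.
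\item[(D3)] $\cH^0(\DB_X)$ is the structure sheaf of the seminormalization of $X$ \cite{Sa}.
\item[(D4)] If $(Y,D)$ is lc and $D$ is reduced, then $\cC(Y,D)=0$ \cite[Theorem 1.4]{KK10}.
\item[(D5)] For every point $x\in X$ and every $i$, the map $H^i_x(\cI_\Sigma)\to H^i_x(\DB_{X,\Sigma})$ is surjective.
\end{itemize}
Fact (D5) is the local dual of the injectivity theorem of Kov\'acs and Schwede \cite[Theorem 3.2]{KS}. That theorem says that the Grothendieck dual of $\cI_\Sigma\to\DB_{X,\Sigma}$ is injective on cohomology sheaves.

The first lemma is standard; compare \cite[Proposition C]{PSV}.

\begin{lem}\label{lem:top}
Let $d\ge1$ and $x\in X$. Assume that the local ring at $x$ of the closure of $X\setminus\Sigma$ is zero or has dimension $\le d$. Then $\cH^j(\DB_{X,\Sigma})_x=0$ for $j\ge d$.
\end{lem}

\begin{proof}
Choose closed subsets $\Sigma=\Sigma_0\subset\dots\subset\Sigma_m=X$ such that each $U_i=\Sigma_i\setminus\Sigma_{i-1}$ is smooth and irreducible. By (D1) it suffices to treat $\DB_{\Sigma_i,\Sigma_{i-1}}$. Take a resolution $\pi\colon\widetilde U\to\overline{U_i}$ that is an isomorphism over $U_i$ and such that $G=\widetilde U\setminus\pi^{-1}(U_i)$ is an snc divisor. By (D2) and (D4), $\DB_{\Sigma_i,\Sigma_{i-1}}\simeq\bR\pi_*\cO(-G)$. Since $\pi$ is birational, its fiber over $x$ has dimension $\le d-1$. The theorem on formal functions gives the claim.
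\end{proof}

\begin{lem}\label{lem:criterion}
Assume that $H^i_x(\cI_\Sigma)\to H^i_x(\DB_{X,\Sigma})$ is injective for all $i\le k+1$ and all $x\in\Supp\cC(X,\Sigma)$. Then $\cC(X,\Sigma)\in D^{>k}$.
\end{lem}

\begin{proof}
Suppose that $\cC=\cC(X,\Sigma)$ is nonzero. Let $j$ be minimal with $\cH^j(\cC)\ne0$, and let $x$ be a generic point of the support of this sheaf. Then $H^j_x(\cC)=\cH^j(\cC)_x\ne0$. By (D5) and the long exact sequence, $H^j_x(\cC)$ is the kernel of $H^{j+1}_x(\cI_\Sigma)\to H^{j+1}_x(\DB_{X,\Sigma})$. Hence $j>k$.
\end{proof}

The next lemma is a truncated form of the descent criterion used in \cite{KK10} and \cite[Lemma 3.2]{FL}.

\begin{lem}\label{lem:push}
Let $g\colon Y\to T$ be a proper morphism of reduced schemes, and let $D\subset Y$ and $\Sigma\subset T$ be closed subsets with $g(D)\subset\Sigma$. Assume that $\cI_\Sigma\to\bR g_*\cI_D$ is an isomorphism and that $\cC(Y,D)\in D^{>k}$. Then $\cC(T,\Sigma)\in D^{>k}$.
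\end{lem}

\begin{proof}
By functoriality, the composition
\[
\cI_\Sigma\to\DB_{T,\Sigma}\to\bR g_*\DB_{Y,D}
\]
has cone $\bR g_*\cC(Y,D)$, which lies in $D^{>k}$. So the composition is injective on $H^i_x$ for all $x$ and all $i\le k+1$. The same then holds for its first arrow, and Lemma~\ref{lem:criterion} applies.
\end{proof}

The use of depth in the following proof is the same as in \cite[Corollary B]{PSV}.

\begin{lem}\label{lem:divisor}
Let $Y$ be a quasi-projective $\QQ$-factorial klt variety, $D$ a reduced divisor on $Y$, and $k\ge1$. Assume that $(Y,cD)$ is lc for some $c>1-\lcg(k+1)$. Then $\cC(Y,D)\in D^{>k}$.
\end{lem}

\begin{proof}
We first show that the non-lc locus of $(Y,D)$ has codimension $\ge k+2$. If $\dim Y\le k+1$, this locus is empty because $\lcg$ is non-increasing. Suppose that $\dim Y>k+1$ and that the locus has a component of codimension $\le k+1$. Let $H$ be the intersection of $\dim Y-k-1$ general hyperplane sections. Then $H$ meets this component. By Bertini's theorem on a log resolution, $H$ is klt, $(H,cD|_H)$ is lc, and $(H,D|_H)$ is not lc. These properties persist on a small $\QQ$-factorialization of $H$, which exists by \cite[Corollary 1.4.3]{BCHM}. This contradicts the definition of $\lcg(k+1)$.

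By (D4), every $y\in\Supp\cC(Y,D)$ therefore has $\dim\cO_{Y,y}\ge k+2$. The sheaf $\cO_Y(-D)$ is Cohen--Macaulay, since $Y$ is klt and $D$ is $\QQ$-Cartier \cite[Corollary 5.25]{KM}. So $H^i_y(\cO_Y(-D))=0$ for such $y$ and for $i\le k+1$. Now apply Lemma~\ref{lem:criterion}.
\end{proof}

\section{Generalized lc structures}

In this section $T$ is a normal affine variety. We use the following local form of the generalized lc pairs of Birkar and Zhang \cite{BZ}.

\begin{defn}
A \emph{generalized lc structure} on $T$ consists of a projective birational morphism $p\colon T'\to T$ from a smooth variety and an $\RR$-divisor $B'$ on $T'$ such that:
\begin{itemize}
\item $B'$ has snc support and coefficients $\le1$, and $p_*B'\ge0$;
\item $-(K_{T'}+B')$ is $p$-nef.
\end{itemize}
We write $a(\cdot)$ for the log discrepancy with respect to $(T',B')$, and we put $N=p(\Supp B'^{=1})$.
\end{defn}

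The set $N$ is the union of the centers of the prime divisors $P$ over $T$ with $a(P)=0$. We may replace $(T',B')$ by its crepant pullback to a higher log resolution. This changes neither $a$ nor $N$.

The next lemma adapts the construction of \cite{Kol14}.

\begin{lem}\label{lem:mmp}
Let $D'\ge0$ be a $\ZZ$-divisor on $T'$ with $\Supp B'^{=1}\subset\Supp D'\subset\Supp B'^{>0}$. There are a projective birational morphism $g\colon Y\to T$ from a $\QQ$-factorial variety and a birational contraction $T'\dashrightarrow Y$ over $T$ with the following properties. Here $B$ and $D$ denote the push-forwards of $B'$ and $D'$.
\begin{enumerate}
\item[(a)] $-D$ is $g$-nef, and $-\eta D\sim_{\RR,T}K_Y+\Gamma$ for some klt pair $(Y,\Gamma)$ and some $0<\eta<1$.
\item[(b)] $\Supp D=g^{-1}(p(\Supp D'))$.
\item[(c)] $B\ge0$, and every prime divisor $P$ over $Y$ has log discrepancy $\ge a(P)$ for $(Y,B)$. In particular $(Y,B)$ is lc.
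\item[(d)] If $-D'\sim H'\ge0$ and $P$ is a component of $D'$ not contained in $\Supp H'$, then $P$ is not contracted on $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $B'=B'_+-B'_-$ with $B'_\pm$ effective and without common components. Then $B'_-$ is $p$-exceptional and has no component in common with $D'$. For small $\eta>0$, the coefficients of $B'_+-\eta D'$ lie in $[0,1)$.

The divisor $L=-(K_{T'}+B')$ is nef over $T$, and it is big over $T$ because $p$ is birational. Write $L\sim_{\RR,T}L_1+L_2$ with $L_1$ ample over $T$ and $L_2\ge0$. For small $t>0$, add to $B'_+-\eta D'$ the divisor $tL_2$ and a general effective representative of the ample class $(1-t)L+tL_1$. We obtain a klt pair $(T',\Gamma')$ with
\[
K_{T'}+\Gamma'\sim_{\RR,T}K_{T'}+B'_+-\eta D'+L=B'_--\eta D'.
\]
As $p$ is birational, this pair has a $\QQ$-factorial log terminal model $(Y,\Gamma)$ over $T$ by \cite[Theorem 1.2]{BCHM}.

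Let $B_-$ be the push-forward of $B'_-$. Then $B_--\eta D$ is $g$-nef, and $g_*(\eta D-B_-)\ge0$. The negativity lemma \cite[Lemma 3.39]{KM} gives $\eta D-B_-\ge0$. Since $D$ and $B_-$ have no common components, $B_-=0$. This proves (a) and shows that $B\ge0$.

Let $q\colon T''\to T'$ and $r\colon T''\to Y$ be a common resolution. By the definition of a log terminal model,
\begin{equation}\label{eq:Phi}
q^*(B'_--\eta D')=r^*(-\eta D)+\Phi,
\end{equation}
where $\Phi\ge0$ and $\Supp\Phi$ contains the strict transform of every divisor contracted by $T'\dashrightarrow Y$.

(b) Let $P$ be a component of $D'$. Comparing coefficients along $P$ in \eqref{eq:Phi} gives $\ord_P(D)\ge\ord_P(D')>0$. So $c_Y(P)\subset\Supp D$. It follows that $g(\Supp D)=p(\Supp D')$. Since $-D$ is $g$-nef, every fiber of $g$ that meets $\Supp D$ is contained in it \cite[Lemma 3.39(2)]{KM}. This proves (b).

(c) The divisor $q^*(K_{T'}+B')-r^*(K_Y+B)$ is $r$-exceptional, and its negative is $r$-nef. So it is effective by the negativity lemma. As $T''$ can be taken arbitrarily high, (c) follows.

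(d) Let $H\ge0$ be the push-forward of $H'$. Adding $\eta$ times the principal divisor $H'+D'$ to both sides of \eqref{eq:Phi} gives
\[
\Phi=q^*(B'_-+\eta H')-\eta r^*H\le q^*(B'_-+\eta H').
\]
The right side has coefficient $0$ along $P$. So $P$ is not contracted.
\end{proof}

\begin{prop}\label{prop:normal}
Let $k\ge1$, and let $P_1,\dots,P_s$ be prime divisors over $T$ with $a(P_i)<\lcg(k+1)$; we allow $s=0$. Put $\Sigma=N\cup\bigcup_ic_T(P_i)$. Then $\cC(T,\Sigma)\in D^{>k}$. In particular $\cH^j(\DB_{T,\Sigma})=0$ for $1\le j\le k$.
\end{prop}

\begin{proof}
We may assume that the $P_i$ are divisors on $T'$. Apply Lemma~\ref{lem:mmp} to the reduced divisor $D'$ with support $\Supp B'^{=1}\cup\bigcup_iP_i$. The variety $Y$ is $\QQ$-factorial and klt. We have $B\ge cD$ for some $c>1-\lcg(k+1)$, so $(Y,cD)$ is lc by (c). Lemma~\ref{lem:divisor} gives $\cC(Y,D)\in D^{>k}$.

By (a), the divisor $-D-(K_Y+\Gamma)\sim_{\RR,T}(1-\eta)(-D)$ is nef and big over $T$. Kawamata--Viehweg vanishing for $\QQ$-Cartier Weil divisors on klt pairs (see \cite[Section 5.7]{F17}) gives $R^ig_*\cO_Y(-D)=0$ for $i>0$. Since $D$ is reduced and $g(D)=\Sigma$ by (b), we have $g_*\cO_Y(-D)=\cI_\Sigma$. Lemma~\ref{lem:push} finishes the proof.
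\end{proof}

\begin{lem}\label{lem:meet}
Let $P$ be a prime divisor over $T$ with $\alpha=a(P)<1$. Put $V=c_T(P)$, and let $x\in V\cap N$. Then one of the following holds.
\begin{enumerate}
\item[(i)] There is a prime divisor $S$ over $T$ with $a(S)=0$ and $x\in c_T(S)\subset V$.
\item[(ii)] After replacing $T'$ by a higher model, there are distinct components $S$ and $F$ of $B'$, with coefficients $1$ and $1-\beta$ where $0\le\beta\le\alpha$, and a component $Q$ of $S\cap F$ with $x\in p(Q)\subset V$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\alpha=0$, then (i) holds with $S=P$. So assume that $\alpha>0$ and that $P$ is a divisor on $T'$. Choose a nonzero regular function $\varphi$ on $T$ vanishing on $V\cup N$, and put
\[
D'=\ord_P(\varphi)\,P+B'^{=1}.
\]
Then $H'=\operatorname{div}_{T'}(\varphi)-D'$ is effective and does not contain $P$. Apply Lemma~\ref{lem:mmp} to $D'$. By (d), $P$ gives a prime divisor $P_Y$ on $Y$. Let $S_Y$ be the push-forward of $B'^{=1}$. By (b),
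\[
P_Y\cup S_Y=g^{-1}(V\cup N).
\]

Suppose that $x\notin g(S_Y)$. Choose a component $S$ of $B'^{=1}$ with $x\in p(S)$. The irreducible set $p(S)$ lies in $V\cup g(S_Y)$ but not in $g(S_Y)$. So it lies in $V$, and (i) holds.

Suppose that $x\in g(S_Y)$. The connected fiber $g^{-1}(x)$ lies in $P_Y\cup S_Y$ and meets both sets. So it meets $P_Y\cap S_0$ for some component $S_0$ of $S_Y$. Let $Q_0$ be a component of $P_Y\cap S_0$ that meets $g^{-1}(x)$. Then $x\in g(Q_0)\subset V$. Since $P_Y$ is $\QQ$-Cartier, $Q_0$ has codimension two in $Y$.

We have $B\ge S_0+(1-\alpha)P_Y$, and $(Y,B)$ is lc. Hence $(Y,S_0)$ is plt at the generic point of $Q_0$. By the formula for the different \cite[16.6--16.7]{FA}, $S_0$ is regular at that point, and there is an integer $m\ge1$ such that the coefficient of $Q_0$ in $\Diff_{S_0}(B-S_0)$ is at least
\[
1-\frac1m+\frac{1-\alpha}m\ \ge\ 1-\alpha.
\]
Replace $T'$ by a higher model that dominates $Y$. Let $S\subset T'$ be the strict transform of $S_0$, and let $Q\subset S$ be the prime divisor dominating $Q_0$. By (c), the coefficient of $Q$ in $(B'-S)|_S$ is at least $1-\alpha>0$. As $B'$ has snc support, $Q$ is a component of $S\cap F$ for a unique component $F\ne S$ of $B'$, and $F$ has coefficient at least $1-\alpha$. This is (ii).
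\end{proof}

\section{The strata of a qlc pair}\label{sec:strata}

In this section $[X,\omega]$ is a qlc pair such that $X$ is affine and connected and $\omega\sim_\RR0$. Then $Z$ is connected, so we may take $M$ irreducible. For a qlc stratum $W$, let $\partial W$ be the union of the qlc strata strictly contained in $W$.

\subsection*{Quoted results}
\begin{itemize}
\item[(Q1)] $X$ is seminormal, and the intersection of two qlc strata is a union of qlc strata \cite[Remark 6.2.11, Theorem 6.3.11]{F17}. Consequently the sets $W\setminus\partial W$ form a partition of $X$.

\item[(Q2)] Let $(M',\Theta')\to(M,\Theta)$ be a log resolution with the crepant boundary. Let $Z'$ be the sum of the components of $\Theta'^{=1}$ that map into $Z$. Then the induced map $f'\colon(Z',(\Theta'-Z')|_{Z'})\to X$ is a qlc structure with the same qlc strata \cite[Proposition 6.3.1]{F17}. Put $\Lambda=\lceil-\Theta'^{<1}\rceil$. Let $W$ be a qlc stratum, and suppose that the union $Z'_W$ of the lc centers of $(M',\Theta')$ in $f'^{-1}(W)$ is a union of components of $Z'$. Then the natural map $\cO_W\to f'_*\cO_{Z'_W}(\Lambda)$ is an isomorphism. This is adjunction for qlc pairs \cite[Theorem 6.3.5(i) and its proof]{F17}.

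\item[(Q3)] Let $h\colon(Z_0,\Delta_0)\to T$ be a projective surjective morphism from an snc pair to a normal variety. Assume that $\Delta_0$ has coefficients $\le1$, that $K_{Z_0}+\Delta_0\sim_\RR0$, and that
\[
h_*\cO_{Z_0}=h_*\cO_{Z_0}(\lceil-\Delta_0^{<1}\rceil)=\cO_T.
\]
Assume also that every stratum of $Z_0$ (that is, every component of an intersection of components of $Z_0$) dominates $T$. For a prime divisor $P$ over $T$, let $b(P)$ be the log canonical threshold of the pullback of $P$ over the generic point of $P$, computed on a suitable crepant model of the normalization of $(Z_0,\Delta_0)$. Then there is a projective resolution $T'\to T$ such that $B'=\sum_{P\subset T'}(1-b(P))P$ has snc support, $b$ is the log discrepancy function of $(T',B')$, and $-(K_{T'}+B')$ is nef over $T$. This is a special case of the theorem of Fujino and Hashizume on basic $\RR$-slc-trivial fibrations \cite[Theorem 1.7]{FH}, which extends \cite[Theorem 1.2]{F22}.

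\item[(Q4)] A prime divisor over a variety $Y$ appears after finitely many successive blow-ups of its centers. If $Y\to T$ is dominant, a valuation over $Y$ restricts to a valuation over $T$. Both statements follow from Zariski's lemma \cite[Lemma 2.45]{KM}.
\end{itemize}

The next proposition refines the structure theorem \cite[Theorem 1.7]{F22} by keeping track of log discrepancies. Step~2 of its proof follows \cite{FL18}.

\begin{prop}\label{prop:structure}
Let $W$ be a qlc stratum with normalization $\nu\colon T\to W$. Then $\nu$ is an isomorphism over $W\setminus\partial W$. Moreover, let $\cE_0$ be a finite set of places with image $W$. Then there are a finite set $\cE\supset\cE_0$ of places with image $W$ and a generalized lc structure on $T$ with the following properties.
\begin{enumerate}
\item For every prime divisor $P$ over $T$,
\begin{equation}\label{eq:min}
a(P)=\min\{A_E(v) : E\in\cE,\ v\text{ a valuation over }E,\ v|_{\CC(W)}=\ord_P\}.
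\end{equation}
\item If $a(P)=0$, then $\nu(c_T(P))$ is a qlc stratum strictly contained in $W$.
\item $N=\nu^{-1}(\partial W)$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: choice of a model.} We may assume that $\cE_0\neq\emptyset$. By Chow's lemma and resolution of singularities, there is a log resolution $M'\to M$ with $M'$ quasi-projective on which the members of $\cE_0$ are divisors. We can also arrange that the preimages of $f^{-1}(W)$ and $f^{-1}(\partial W)$ are divisors, and that their union with the exceptional locus and the preimage of $\Supp\Theta$ is snc. We use the notation of (Q2). Let $Z_0$ be the union of the components of $Z'$ with image $W$, and let $Z_1$ be the union of those with image in $\partial W$. Let $\cE$ be the set of components of $Z_0$.

An lc center of $(M',\Theta')$ is a component of an intersection $G_1\cap\dots\cap G_e$ of components of $\Theta'^{=1}$. No other component of our snc divisor contains it. So if it lies over $f^{-1}(W)$, respectively over $f^{-1}(\partial W)$, then so does one of the $G_i$. This has three consequences:
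\[
Z'_W=Z_0\cup Z_1,\qquad f'(Z_1)=\partial W,\qquad\text{every stratum of $Z_0$ dominates $W$.}
\]

\emph{Step 2: the normalization.} Let $I\subset\cO(W)$ be the ideal of $\partial W$; it is nonzero. By (Q2), $H^0(\cO_{Z_0\cup Z_1}(\Lambda))=\cO(W)$. The exact sequence
\[
0\to\cO_{Z_0}(\Lambda-Z_1)\to\cO_{Z_0\cup Z_1}(\Lambda)\to\cO_{Z_1}(\Lambda)\to0
\]
then gives $H^0(\cO_{Z_0}(\Lambda-Z_1))=I$. Put $J=H^0(\cO_{Z_0}(\Lambda))$, viewed as a space of rational functions on $Z_0$. Elements of $I$ vanish on $Z_1$, so $IJ\subset I$. Therefore $J\subset\CC(W)$, and every element of $J$ is integral over $\cO(W)$. That is, $J\subset\cO(T)$.

Conversely, an element of $\cO(T)$ pulls back to a regular function on each of the smooth components of $Z_0$. These functions agree on the pairwise intersections, because all strata of $Z_0$ dominate $W$. As $Z_0$ is snc, they glue. Thus
\begin{equation}\label{eq:sections}
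\cO(T)=H^0(\cO_{Z_0})=H^0(\cO_{Z_0}(\Lambda)).
\end{equation}
In particular $Z_0\to W$ factors through a projective surjective morphism $h\colon Z_0\to T$.

Since $IJ\subset I$, the ideal $I$ is also an ideal of $\cO(T)$. Hence $\nu$ is an isomorphism over $W\setminus\partial W$. Moreover
\[
I\subset H^0(\cO_{Z_0}(-Z_1))\subset H^0(\cO_{Z_0}(\Lambda-Z_1))=I.
\]
So $I$ is the ideal of $h(Z_0\cap Z_1)$ in $\cO(T)$, and
\begin{equation}\label{eq:boundary}
h(Z_0\cap Z_1)=\nu^{-1}(\partial W).
\end{equation}

\emph{Step 3: the generalized lc structure.} Put $\Delta_0=(\Theta'-Z_0)|_{Z_0}$. The class of $K_{Z_0}+\Delta_0$ is the pullback of $\omega$, so $K_{Z_0}+\Delta_0\sim_\RR0$. By Steps 1 and 2, (Q3) applies to $h$. It gives $p\colon T'\to T$ and $B'$.

The normalization of $(Z_0,\Delta_0)$ is $\coprod_{E\in\cE}(E,\Theta_E)$. Hence $b(P)$ is the minimum of the numbers $A_E(\ord_G)/m$, where $E\in\cE$ and $G$ is a prime divisor over $E$ with $\ord_G|_{\CC(W)}=m\ord_P$ and $m>0$. This proves \eqref{eq:min}. It also shows that $B'$ has coefficients $\le1$.

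We must check that $p_*B'\ge0$. Suppose that $P$ is a prime divisor on $T$ with $b(P)>1$. Choose an open subset $U\subset T$ meeting $P$ such that $P|_U=\operatorname{div}(t)$ and such that, over $U$, every component of $h^*P$ dominates $P$. Let $G\subset E\in\cE$ be such a component, with multiplicity $m$ in $h^*P$ and coefficient $\theta$ in $\Theta_E$. Then $1-\theta\ge m\,b(P)>m$. So $\theta<1$ and $\lceil-\theta\rceil\ge m$. Thus $1/t$ is a section of $\cO_E(\Lambda)$ over $U$ for every $E\in\cE$. These sections glue as in Step~2. By \eqref{eq:sections}, $1/t$ is regular on $U$, which is absurd. So $(T',B')$ is a generalized lc structure.

\emph{Step 4: the set $N$.} Suppose that $a(P)=0$. By \eqref{eq:min}, $\ord_P$ extends to a valuation $v$ over some $E\in\cE$ with $A_E(v)=0$. Its center is an lc center of $(E,\Theta_E)$, hence an lc center of $(M',\Theta')$ contained in $Z'$. Its image $\nu(c_T(P))$ is therefore a qlc stratum, and it differs from $W$. This proves (2) and the inclusion $N\subset\nu^{-1}(\partial W)$.

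Conversely, let $G$ be a component of $E\cap Z_1$ with $E\in\cE$. Then $A_E(\ord_G)=0$, and $G$ does not dominate $T$. By (Q4), $\ord_G$ restricts to a positive multiple of some $\ord_P$. By \eqref{eq:min} we have $a(P)=0$, so $h(G)=c_T(P)\subset N$. Now \eqref{eq:boundary} gives (3).
\end{proof}

\begin{lem}\label{lem:deeper}
Let $E$ be a place and $(\widetilde E,\widetilde\Theta)$ a log resolution of $(E,\Theta_E)$ with the crepant boundary. Let $G$ be a component of $\widetilde\Theta^{=1}$, and put $\Theta_G=(\widetilde\Theta-G)|_G$. Let $R$ be a prime divisor over $G$ with log discrepancy $\gamma$ for $(G,\Theta_G)$. Then there are a place $E'$, a dominant rational map $E'\dashrightarrow G$ over $X$, and a prime divisor $R'$ over $E'$ such that
\[
A_{E'}(\ord_{R'})=\gamma\qquad\text{and}\qquad\ord_{R'}|_{\CC(G)}=\ord_R.
\]
\end{lem}

\begin{proof}
Start with a log resolution of $M$ containing $E$. Blow up the successive centers of $G$ on the strict transforms of $E$ until $G$ appears, which happens by (Q4). Then resolve. We obtain a log resolution $(M',\Theta')$ such that $G$ is a divisor on $E\subset M'$. This replaces $(G,\Theta_G)$ by a crepant birational model, which is harmless.

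Since $G$ has coefficient $1$ in $(\Theta'-E)|_E$, it is a component of $E\cap E_2$ for another component $E_2$ of $\Theta'^{=1}$. Let $E'$ be the exceptional divisor of the blow-up of $M'$ along $G$. It is a place, and it is a $\mathbb P^1$-bundle over $G$. The divisor $\Theta_{E'}$ is the sum of the pullback of $\Theta_G$ and the two disjoint sections cut out by $E$ and $E_2$. So, Zariski locally over $G$,
\[
(E',\Theta_{E'})\simeq(G,\Theta_G)\times(\mathbb P^1,0+\infty).
\]
Take $R'=R\times\mathbb P^1$.
\end{proof}

\begin{prop}\label{prop:descent}
Let $(E,v)$ be a test pair with center $V$ and $A_E(v)<1$, and let $x\in V\cap\partial W_E$. Then there is a test pair $(E',v')$ with center $V'$ such that
\[
W_{E'}\subsetneq W_E,\qquad x\in V'\subset V,\qquad A_{E'}(v')\le A_E(v).
\]
\end{prop}

\begin{proof}
Put $W=W_E$. Suppose that some qlc stratum $W'\subsetneq W$ satisfies $x\in W'\subset V$. Then we take a place with image $W'$ and the trivial valuation. So assume that there is no such stratum. In particular $V\ne W$. By (Q4) and the integrality condition in Definition~\ref{def:mld}, we have $v|_{\CC(W)}=m\ord_P$ for a prime divisor $P$ over $W$ and an integer $m\ge1$.

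Apply Proposition~\ref{prop:structure} with $\cE_0=\{E\}$. Then $\alpha:=a(P)\le A_E(v)/m<1$. Choose a point $\tilde x\in c_T(P)$ over $x$. It lies in $N$, so Lemma~\ref{lem:meet} applies. Case (i) of that lemma is excluded by our assumption and Proposition~\ref{prop:structure}(2). Thus we have $S$, $F$, $Q$ and $\beta$ as in case (ii), with
\[
\beta\le A_E(v)\qquad\text{and}\qquad x\in\nu p(Q)\subset V.
\]
It remains to lift the divisor $Q$ of $S$ to a test pair.

\emph{Step 1: an auxiliary sub-lc pair.} Let $U\subset T'$ be an open neighborhood of the generic point of $Q$ on which $B'=S+(1-\beta)F$. For each $E_1\in\cE$, choose a log resolution $(\widetilde E_1,\widetilde\Theta)$ of $(E_1,\Theta_{E_1})$ such that the induced map $h\colon\widetilde E_1\to T'$ is a morphism and
\begin{equation}\label{eq:snc}
\Supp\widetilde\Theta\cup h^{-1}(S\cup F)
\end{equation}
is an snc divisor. Put $\Xi=\widetilde\Theta+\beta h^*F$.

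We claim that $\Xi$ has coefficients $\le1$ on $h^{-1}(U)$. Let $G$ be a prime divisor meeting $h^{-1}(U)$, and put $w=\ord_G|_{\CC(W)}$. If $w$ is trivial, then $G$ is not a component of $h^*F$ and the claim is clear. Otherwise \eqref{eq:min} gives
\[
A_{E_1}(\ord_G)-\beta\,w(F)\ \ge\ a(w)-\beta\,w(F).
\]
The right side is the log discrepancy of $w$ for the snc pair $(U,S+F)$, so it is $\ge0$. This proves the claim.

\emph{Step 2: two components of $\Xi^{=1}$.} Since $\cE$ is finite, we can choose an integer $n$ larger than all multiplicities of $h^*S$ on all the $\widetilde E_1$. Let $w$ be the monomial valuation at the generic point of $Q$ with $w(S)=n$ and $w(F)=1$. It is the order of vanishing along a prime divisor over $T$, and $a(w)=\beta$. By \eqref{eq:min}, there are $E_1\in\cE$ and a valuation $u$ over $E_1$ that extends $w$ and has $A_{E_1}(u)=\beta$.

The valuation $u$ has log discrepancy $\beta-\beta\,w(F)=0$ for $(\widetilde E_1,\Xi)$, and its center $C$ dominates $Q$. By Step~1, $C$ is a component of an intersection $G_1\cap\dots\cap G_e$ of components of $\Xi^{=1}$. No other component of \eqref{eq:snc} contains $C$. Let $s_i$ and $t_i$ be the multiplicities of $G_i$ in $h^*S$ and $h^*F$. Then
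\[
\sum_is_i\,u(G_i)=n,\qquad\sum_it_i\,u(G_i)=1.
\]
If $t_i\ge1$ held whenever $s_i>0$, these equations would give $n\le\max_is_i$, contrary to the choice of $n$. So after renumbering we have
\[
s_1>0,\qquad t_1=0,\qquad t_2>0.
\]

\emph{Step 3: the new test pair.} Put $G=G_1$, and let $R$ be the component of $G_1\cap G_2$ containing $C$. The coefficients of $G_1$ and $G_2$ in $\widetilde\Theta$ are $1$ and $1-\beta t_2$. So $R$ has log discrepancy $\beta t_2$ for $(G,(\widetilde\Theta-G)|_G)$.

We have $Q\subset h(R)\subset S\cap F$, so $h(R)=Q$. We also have $Q\subset h(G)\subset S$ and $h(G)\not\subset F$. As $Q$ is a divisor on $S$, this forces $h(G)=S$. A local equation of $F$ restricts to a uniformizer of $Q$ on $S$, and its pullback to $G$ has order $t_2$ along $R$. Therefore
\[
\ord_R|_{\CC(S)}=t_2\ord_Q.
\]
Let $E'$ and $R'$ be given by Lemma~\ref{lem:deeper}, and put $v'=t_2^{-1}\ord_{R'}$. Then $W_{E'}=\nu p(S)\subsetneq W$ and $A_{E'}(v')=\beta$. The valuation $v'$ restricts to $\ord_Q$ on $\CC(S)\supset\CC(W_{E'})$. So it takes integer values on $\CC(W_{E'})^*$, and $(E',v')$ is a test pair with center $\nu p(Q)$.
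\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thmB}]
(1) The assertion is local on $X$. To restrict the qlc structure to an open subset $X^\circ$, we remove $f^{-1}(X\setminus X^\circ)$ from $M$. A test pair whose center meets $X^\circ$ remains a test pair. So we may work in the setting of Section~\ref{sec:strata}.

\smallskip
\noindent\emph{Claim.} Let $W$ be a qlc stratum with normalization $\nu\colon T\to W$, and put $\Sigma=\nu^{-1}((V\cap W)\cup\partial W)$. Then $\cH^j(\DB_{T,\Sigma})=0$ for $1\le j\le k$.
\smallskip

If $W\subset V$, then $\Sigma=T$ and the complex is zero. So assume that $W\not\subset V$. Let $x$ be the generic point of a component of $V\cap W$ that is not contained in $\partial W$. By hypothesis there is a test pair of log discrepancy $<\lcg(k+1)$ whose center is a component of $V$ containing $x$. Apply Proposition~\ref{prop:descent} repeatedly, as long as $x\in\partial W_E$. The dimension of $W_E$ drops each time. We arrive at a test pair $(E,v)$ with center $V'$ such that
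\[
x\in V'\subset V,\qquad x\in W_E\setminus\partial W_E,\qquad A_E(v)<\lcg(k+1).
\]
Since also $x\in W\setminus\partial W$, (Q1) gives $W_E=W$. Then $x\in V'\subset V\cap W$, so $V'=\overline{\{x\}}\ne W$. Hence $v|_{\CC(W)}=m\ord_{P_x}$ for a prime divisor $P_x$ over $T$ and an integer $m\ge1$.

There are finitely many such points $x$. Apply Proposition~\ref{prop:structure}, taking for $\cE_0$ the set of places just obtained. By \eqref{eq:min}, $a(P_x)<\lcg(k+1)$ for every $x$. Since $N=\nu^{-1}(\partial W)$ and $\nu$ is an isomorphism over $W\setminus\partial W$, we have $\Sigma=N\cup\bigcup_xc_T(P_x)$. The Claim now follows from Proposition~\ref{prop:normal}.

Number the qlc strata $W_1,\dots,W_\ell$ by non-decreasing dimension, and put
\[
X_i=V\cup W_1\cup\dots\cup W_i.
\]
Thus $X_0=V$ and $X_\ell=X$. By (Q1), $W_i\cap X_{i-1}=(V\cap W_i)\cup\partial W_i$. Let $(T_i,\Sigma_i)$ be the pair attached to $W_i$ in the Claim. The finite morphism $\nu_i\colon T_i\to X_i$ is an isomorphism over $X_i\setminus X_{i-1}$, and $\nu_i^{-1}(X_{i-1})=\Sigma_i$. By (D2),
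\[
\DB_{X_i,X_{i-1}}\simeq\nu_{i*}\DB_{T_i,\Sigma_i}.
\]
By the Claim, this complex has no cohomology in degrees $1,\dots,k$. Assertion (1) follows by induction on $i$ from the triangles
\[
\DB_{X_i,X_{i-1}}\to\DB_{X_i,V}\to\DB_{X_{i-1},V}\xrightarrow{+1}.
\]

(2) Apply (1) with $V=\emptyset$ and all $k$. Together with (Q1) and (D3), this gives $\DB_X\simeq\cO_X$, which recovers the theorem of Fujino and Liu. For any closed subset $V$, the triangle $\DB_{X,V}\to\DB_X\to\DB_V\xrightarrow{+1}$ then gives an exact sequence and isomorphisms
\begin{equation}\label{eq:les}
\cO_X\to\cH^0(\DB_V)\to\cH^1(\DB_{X,V}),\qquad
\cH^j(\DB_V)\simeq\cH^{j+1}(\DB_{X,V})\quad(j\ge1).
\end{equation}
For our $V$, the first map is surjective by (1). It factors through $\cO_V$, so $V$ is seminormal by (D3). The vanishing for $0<j<k$ follows from (1) and the isomorphisms in \eqref{eq:les}.

(3) By Lemma~\ref{lem:top}, $\cH^j(\DB_V)_x=0$ for $j\ge k$. Combine this with (2).

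(4) By (2), the cone of $\cO_V\to\DB_V$ has no cohomology in degrees $<k$. So $H^j(V,\cO_V)\to\mathbb H^j(V,\DB_V)$ is injective for $j\le k$. The composition
\[
H^j(V^{\rm an},\CC)\to H^j(V,\cO_V)\to\mathbb H^j(V,\DB_V)
\]
is surjective for proper $V$ \cite{DB}. Hence its first arrow is surjective for $j\le k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
For $d\ge1$, let $V^{\ge d}$ be the union of the components of $V$ of dimension $\ge d$. We show by descending induction on $d$ that $\DB_{X,V^{\ge d}}$ has no cohomology in positive degrees. For $d>\dim V$ this holds because $X$ is Du Bois. For the induction step, consider the triangle
\[
\DB_{X,V^{\ge d}}\to\DB_{X,V^{\ge d+1}}\to\DB_{V^{\ge d},V^{\ge d+1}}\xrightarrow{+1}.
\]
The middle term has no cohomology in positive degrees, by induction. The set $V^{\ge d}\setminus V^{\ge d+1}$ has dimension $\le d$, so by Lemma~\ref{lem:top} the third term has none in degrees $\ge d$. Hence the first term has none in degrees $\ge d+1$.

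Every component $V_i$ of $V^{\ge d}$ satisfies
\[
\mld(V_i)<\lcg(\dim V_i+1)\le\lcg(d+1).
\]
By Theorem~\ref{thmB}(1) with $k=d$, the first term has no cohomology in degrees $1,\dots,d$ either. This completes the induction.

By \eqref{eq:les} and (D3), $V^{\ge1}$ is Du Bois. Finally, $V$ is the disjoint union of $V^{\ge1}$ and finitely many reduced points.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corC}]
The first statement follows from Theorem~\ref{thmA} and \eqref{eq:compare}. In \cite[Question 17]{KK25} one assumes that $\mld(V_i,Y,\Delta)<\lcg(\dim Z_i)$, where $Z_i\supset V_i$ is the minimal lc center containing $V_i$. If $V_i=Z_i$, then $V_i$ is a qlc stratum and $\mld(V_i)=0$. Otherwise $\dim Z_i\ge\dim V_i+1$, so $\lcg(\dim Z_i)\le\lcg(\dim V_i+1)$. In both cases the hypothesis of Theorem~\ref{thmA} holds for $V_i$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corD}]
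We may assume that the ambient variety $X$ is affine. Choose $t$ with $c-\lcg(d+1)<t\le\lct(\cI_V)$ and an integer $n>t$. Let $H_1,\dots,H_n$ be the divisors of general linear combinations of a set of generators of $\cI_V$, and put $\Delta=\frac tn\sum_jH_j$. By Bertini's theorem on a log resolution of $\cI_V$, the pair $(X,\Delta)$ is lc. Blowing up a component $V_i$ at its generic point gives a divisor with center $V_i$ and log discrepancy at most $c-t<\lcg(d+1)$. Now apply Corollary~\ref{corC}.
\end{proof}

\end{document}
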